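# Pareto Optimality and Welfare in Truthful Budget Aggregation: Exact Thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** In budget aggregation, each of $n$ voters proposes a division of a budget among $m$ alternatives and judges the aggregate by its $\ell_1$ distance from her proposal. Freeman, Pennock, Peters and Wortman Vaughan proved that for $m\ge n^2$, the utilitarian mechanism is the only Pareto-optimal moving phantom mechanism. We show that this conclusion holds if and only if $m\ge n$, and we describe the Pareto-optimal moving phantom mechanisms for all $n$ and $m$. We then remove the phantoms from the hypothesis. Call a mechanism *regular* if it is anonymous, neutral, continuous, incentive compatible and Pareto optimal. For $m\ge n$, the utilitarian mechanism is the only regular mechanism whose aggregate stays fixed when a voter moves her proposal toward it. Finally, we show that regularity alone forces welfare maximization if and only if $n\le\min\{m,3\}$.

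## 1 Introduction

A community that must divide money among several public projects can ask each member for a proposed division and then combine the proposals. Members should have no reason to misreport, and the result should not be open to a change that helps someone and hurts no one. Under $\ell_1$ preferences, the *utilitarian mechanism* meets both requirements. It minimizes the total distance to the proposals and breaks ties toward the uniform division.

This mechanism can be hard on minorities. If two voters want the whole budget spent on schools, one on parks and one on roads, then schools receive everything. Is this the price of truthfulness and efficiency?

Freeman et al. (2021) gave evidence that it is. They introduced the *moving phantom* mechanisms, a large family of incentive-compatible rules, and proved that only the utilitarian one is Pareto optimal when $m\ge n^2$. Their theorem has two restrictions. It needs far more alternatives than voters, and it concerns only mechanisms of a particular form. We determine how far each restriction can be relaxed.

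1. **The number of alternatives.** For all $n$ and $m$, we give an exact test for Pareto optimality of a moving phantom mechanism (Theorem 3.1). The utilitarian mechanism is the only one that passes if and only if $m\ge n$ (Theorem 3.2). In the example above, where $m=n-1$, another Pareto-optimal moving phantom mechanism returns $(\frac12,\frac14,\frac14)$.

2. **The form of the mechanism.** Only one feature of phantoms is needed beyond the standard axioms: the aggregate does not change when a voter moves her report toward it. We call this *concession invariance*. For $m\ge n$, the utilitarian mechanism is the only regular mechanism with this property (Theorem 4.1).

3. **No additional hypothesis.** One might hope that regularity alone forces welfare maximization once $m$ is large. It does so exactly when $n\le\min\{m,3\}$ (Theorem 5.1). With four or more voters, no number of alternatives is enough.

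**Related Work.** Lindner et al. (2008) and Goel et al. (2019) showed that welfare maximization is incentive compatible, and the neutral tie-breaking rule is due to Lindner (2011). Nehring and Puppe (2019) describe the welfare maximizers by local majority comparisons, which is the content of Lemma 2.1(c) below. The case $m=2$ goes back to Moulin (1980).

The closest result to ours is the uniqueness theorem of Freeman et al. (2021), whose bound has, to our knowledge, not been improved. Brandt et al. (2025) extended one of its consequences, the conflict between Pareto optimality and proportionality, to all incentive-compatible mechanisms. Our argument for three voters ends with a use of efficiency and incentives in the spirit of their proof. Bei et al. (2026) prove further impossibilities involving fairness, and Cembrano et al. (2026) compare moving phantom mechanisms by welfare. De Berg et al. (2024) constructed anonymous, neutral, continuous and incentive-compatible mechanisms outside the phantom class. Their general construction is not unanimous, and hence not Pareto optimal.

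Concession invariance is a special case of the monotonicity condition of Maskin (1999). It is close to the uncompromisingness of Border and Jordan (1983).

## 2 Preliminaries

Fix a set $N=[n]$ of voters and $m\ge2$ alternatives. A *division* is a vector in $[0,1]^m$ with sum $1$. It is *interior* if all its entries are positive. We write $e_j$ for the unit vectors. A voter with ideal division $p$ has disutility
$$d(p,x)=\sum_j|p_j-x_j|=2\sum_j(p_j-x_j)^+=2\sum_j(x_j-p_j)^+$$
for the division $x$. We say that $x$ is *between* $p$ and $q$ if each $x_j$ lies weakly between $p_j$ and $q_j$.

A mechanism $\mathcal M$ maps each profile $P=(p_1,\dots,p_n)$ to an *aggregate* division. It is *incentive compatible* if no voter can reduce her disutility by misreporting. It is *Pareto optimal* if no division is ever weakly better than the aggregate for all voters and strictly better for one. It *maximizes welfare* if the aggregate always minimizes $\sum_i d(p_i,\cdot)$. It is *anonymous* if it ignores the order of the voters, and *neutral* if it commutes with permutations of the alternatives. A *regular* mechanism is anonymous, neutral, continuous, incentive compatible and Pareto optimal.

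A *phantom system* consists of continuous, weakly increasing functions $g_0\le\dots\le g_n$ on $[0,1]$, each rising from $0$ to $1$. (Our $g_b$ is the $f_{n-b}$ of Freeman et al.) Its *moving phantom mechanism* gives alternative $j$ the amount
$$\operatorname{med}\bigl(g_0(t),\dots,g_n(t),p_{1,j},\dots,p_{n,j}\bigr),$$
where $t$ is any time at which these medians sum to $1$. Freeman et al. (2021) proved that every such mechanism is well defined, anonymous, neutral, continuous and incentive compatible. The utilitarian mechanism $\mathcal U$ is obtained by raising $g_n$ all the way to $1$, then $g_{n-1}$, and so on.

For a profile $P$ and a division $q$, let
$$A_j=\{i:p_{i,j}>q_j\},\qquad B_j=\{i:p_{i,j}\ge q_j\}.$$
Primes denote the corresponding sets for a second profile and division. A moving phantom mechanism returns $q$ if and only if, for some $t$,
$$g_{|A_j|}(t)\le q_j\le g_{|B_j|}(t)\quad\text{for all }j.\tag{1}$$
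Indeed, these inequalities say that at most $n$ of the $2n+1$ numbers lie above $q_j$ and at most $n$ lie below it.

Call an ordered pair $(j,k)$ a *defect* of $(P,q)$ if either $|A_j|>|B_k|$, or $|A_j|=|B_k|$ and $q_j<q_k$.

**Lemma 2.1.** *Let $P$ be a profile and $q$ a division.*

- (a) *If $q$ is Pareto optimal, there are no $j,k$ with $B_k\subsetneq A_j$. Moreover, $A_j\ne N$ and $B_j\neq\emptyset$ for all $j$, so each $q_j$ lies in the range of the reports on $j$.*
- (b) *If positive voter weights $w$ satisfy $w(A_j)\le w(B_k)$ for all $j,k$, then $q$ is Pareto optimal.*
- (c) *$q$ maximizes welfare if and only if $|A_j|\le|B_k|$ for all $j,k$.*
- (d) *$q=\mathcal U(P)$ if and only if $(P,q)$ has no defect.*

*Proof.* If $B_k\ne N$ then $q_k>0$, and moving a small amount $\varepsilon$ from $k$ to $j\neq k$ changes voter $i$'s disutility by $2\varepsilon(\mathbf 1[i\in B_k]-\mathbf 1[i\in A_j])$. This proves the first statement of (a) and necessity in (c). If $B_k=\emptyset$, then voter 1 lies in some $A_j$. If $A_j=N$, then she is missing from some $B_k$. Either would give $B_k\subsetneq A_j$, which completes (a).

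For every division $x$,
$$\tfrac12\bigl(d(p_i,x)-d(p_i,q)\bigr)\ge\sum_k(q_k-x_k)^+\mathbf 1[i\in B_k]-\sum_j(x_j-q_j)^+\mathbf 1[i\in A_j].\tag{2}$$
Under the hypothesis of (b), summing (2) with weights $w_i$ shows that $q$ minimizes $\sum_iw_id(p_i,\cdot)$. This proves (b) and sufficiency in (c).

For (d), let $q=\mathcal U(P)$ and use (1). If $|A_j|>|B_k|$, then $g_{|B_k|}(t)\ge q_k>0$. Hence $q_j\ge g_{|A_j|}(t)=1$, contradicting $A_j\neq\emptyset$. If $|A_j|=|B_k|$, then (1) gives $q_j\ge q_k$. Conversely, suppose there is no defect, and let $b=\max_j|A_j|$. Then (1) holds at the time when $g_b$ is the moving phantom and equals $\min\{q_j:|A_j|=b\}$. ∎

## 3 Pareto-Optimal Moving Phantom Mechanisms

Like Freeman et al., we first dispose of the two outer phantoms. Call a system *pinned* if $g_0\equiv0$, $g_n\equiv1$, and only the other phantoms move. Its medians run from the smallest reports to the largest, so their sum passes through $1$. Adding an initial rise of $g_n$ and a final rise of $g_0$ turns it into an ordinary system with the same mechanism.

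By Lemma 2.1(a), pinning the system of a Pareto-optimal mechanism preserves (1). It therefore suffices to study pinned systems. For such a system, let $\beta(t)=\min\{b:g_b(t)>0\}$, and note that $\beta(t)\ge1$.

**Theorem 3.1.** *The mechanism of a pinned system is Pareto optimal if and only if*
$$g_{a_1}(t)+\dots+g_{a_{m-1}}(t)\ge1\tag{3}$$
*whenever $(m-1)(n-\beta(t))\ge n$ and $a_1,\dots,a_{m-1}$ are nonnegative integers with sum $n$ and $a_1>\beta(t)$.*

*Proof.* Suppose that an aggregate $q$, reached at time $t$, is Pareto dominated by $x$. Write $\beta=\beta(t)$. Summing (2) over the voters gives $j,k$ with $x_j>q_j$, $x_k<q_k$ and $|A_j|>|B_k|$. Since $q_k>0$, (1) yields $|A_j|>|B_k|\ge\beta$.

A voter who lies in $B_c$ for all $c\ne j$ would have
$$d(p_i,q)=2(q_j-p_{i,j})<2(x_j-p_{i,j})\le d(p_i,x).$$
So the sets $N\setminus B_c$ with $c\ne j$ cover $N$. If such a set is nonempty, then $q_c>0$ and hence $|B_c|\ge\beta$. It follows that $(m-1)(n-\beta)\ge n$.

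Likewise, a voter who lies in no $A_c$ with $c\ne k$ would have $d(p_i,q)=2(p_{i,k}-q_k)<d(p_i,x)$. Thus $\sum_{c\ne k}|A_c|\ge n$, whereas
$$\sum_{c\ne k}g_{|A_c|}(t)\le1-q_k<1.$$
Take $a_1=|A_j|$, and reduce the other $m-2$ numbers $|A_c|$ until the total is $n$. This violates (3).

Conversely, suppose that (3) fails for admissible $t$ and $a_1,\dots,a_{m-1}$. Then $(m-2)(n-\beta)\ge\beta\ge1$. Partition $N$ into sets $N_1,\dots,N_{m-1}$ with $|N_j|=a_j$. Choose $Y\subsetneq N_1$ of size $\beta$, and partition it into sets $Y_2,\dots,Y_{m-1}$ of size at most $n-\beta$.

For small $\varepsilon\in(0,g_\beta(t)]$, let $q_m=\varepsilon$ and $q_j=\max\{g_{a_j}(t),\varepsilon\}$ for $2\le j\le m-1$. Give the remainder to alternative 1. Since (3) fails, $q_1>g_{a_1}(t)$ when $\varepsilon$ is small. Define
$$p_i=\begin{cases}q+\varepsilon(e_1-e_j)&\text{if }i\in Y_j,\\ q+\varepsilon(e_j-e_m)&\text{if }i\in N_j\setminus Y.\end{cases}$$
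Then $(A_1,B_1)=(N_1,N)$ and $(A_m,B_m)=(\emptyset,Y)$. For the other alternatives, $A_j=N_j$ and $|B_j|=n-|Y_j|\ge\max\{a_j,\beta\}$. So (1) holds and $q$ is the aggregate. Since $B_m\subsetneq A_1$, it is not Pareto optimal. ∎

**Theorem 3.2.** *If $m\ge n$, then $\mathcal U$ is the only Pareto-optimal moving phantom mechanism. If $m<n$, some Pareto-optimal moving phantom mechanism does not maximize welfare.*

*Proof.* Let $m\ge n$, and consider a pinned system that passes the test of Theorem 3.1. Suppose $\beta=\beta(t)\le n-2$. Then $(m-1)(n-\beta)\ge n$. Apply (3) to the list consisting of $\beta+1$, then $n-\beta-1\le m-2$ ones, and then zeros:
$$g_{\beta+1}(t)+(n-\beta-1)\,g_1(t)\ge1.$$
If $\beta\ge2$, this says $g_{\beta+1}(t)=1$. If $\beta=1$, the inequality holds at every time at which $g_1>0$. Letting the time decrease to the last zero of $g_1$ again gives $g_{\beta+1}(t)=1$. Hence, at all times, every phantom of index greater than $\beta(t)$ is at $1$. Every position of the system is thus a position of the system defining $\mathcal U$, and the mechanisms agree by (1).

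Now let $m<n$. Put $b=\lfloor n/m\rfloor$ and $s=\max\{1,n-mb\}$. Then $1\le b\le n-2$ and $n-(m-1)b\ge s+1$; for the latter, note that $b\ge2$ if $m$ divides $n$. Move the inner phantoms in four stages:

1. Raise those of index at least $b+2$ to $1$, one at a time from the top.
2. Raise $g_{b+1}$ to $1/(s+1)$.
3. Raise $g_1,\dots,g_b$ together to $1/(s+1)$.
4. Raise $g_1,\dots,g_{b+1}$ together to $1$.

In the first two stages, $a_1>\beta(t)$ implies $g_{a_1}(t)=1$. For the later stages, note that either some $a_j\ge b+2$, or at least $n-(m-1)b\ge s+1$ of the $a_j$ equal $b+1$. In every case (3) holds, so the mechanism is Pareto optimal.

Let all voters report unit vectors, so that $s$ alternatives have $b+1$ supporters each. The remaining $n-s(b+1)$ voters number between $1$ and $(m-s)b$. Spread them over the other alternatives, at most $b$ to each. An alternative with $a$ supporters has median $g_a(t)$, so the medians sum to $1$ during stage 3. At that time some alternative with at most $b$ supporters is funded. By Lemma 2.1(c), the aggregate does not maximize welfare. ∎

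## 4 A Characterization Without Phantoms

A mechanism $\mathcal M$ is *concession invariant* if $\mathcal M(p_i',P_{-i})=\mathcal M(P)$ whenever $p_i'$ is between $p_i$ and $\mathcal M(P)$. A concession can only shrink the sets $A_j$ and enlarge the sets $B_j$. By (1), every moving phantom mechanism is therefore concession invariant.

**Theorem 4.1.** *$\mathcal U$ is the only regular, concession-invariant mechanism if and only if $m\ge n$.*

Necessity follows from Theorem 3.2. For the rest of the section, let $\mathcal M$ be regular and concession invariant. The plan is to move a supposed defect through the simplex until it contradicts symmetry. We first show that only the signs of the differences $p_{i,j}-q_j$ matter. We call the matrix of these signs the *pattern* of $(P,q)$.

**Lemma 4.2.** *Suppose that $\mathcal M(P)=q$, and that the pattern of $(P',q)$ arises from that of $(P,q)$ by setting some entries, possibly none, to zero. Then $\mathcal M(P')=q$.*

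*Proof.* It suffices to change one report, from $p$ to $p'$. Let $p^s=(1-s)p+sp'$, and let $q^s$ be the resulting aggregate. By continuity there is a largest $s\in[0,1]$ with $q^s=q$.

Suppose $s<1$, and put $r=(p^s+q)/2$. On each coordinate $c$, either $r_c$ is strictly between $p^s_c$ and $q_c$, or $p_c=p'_c=r_c$. Hence $r$ is between $p^{s'}$ and $q^{s'}$ for $s'$ slightly larger than $s$. By concession invariance, the report $r$ yields both $q$ and $q^{s'}$. This contradicts the choice of $s$. ∎

Let $q=\mathcal M(P)$ be interior, with pattern $\sigma$. Write $K_\sigma$ for the set of interior divisions that occur as aggregates with pattern $\sigma$. For any interior $x$, the reports $x+\frac12(\min_cx_c)(p_i-q)$ are interior and have pattern $\sigma$ at $x$. By Lemma 4.2, $x\in K_\sigma$ exactly when $x$ is their aggregate. So $K_\sigma$ is closed relative to the set of interior divisions. Also, an interior aggregate belongs to $K_\sigma$ whenever its pattern retains all nonzero entries of $\sigma$.

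**Lemma 4.3.** *If $\mathcal M(P)=q$, there are no $j,k$ with $|A_j|\ge|B_k|$ and $0<q_k-q_j\le\min_cq_c$.*

*Proof.* Suppose otherwise. Let $\delta=q_k-q_j$, $S=A_j\setminus B_k$ and $O=B_k\setminus A_j$, so that $|S|\ge|O|$. Change the reports as follows.

- The voters in $O$ report $q$.
- Exactly $|O|$ voters in $S$ report $q+\delta(e_j-e_k)$. The rest of $S$ report $q+\frac\delta2(e_j-e_k)$.
- A voter in $A_j\cap B_k$ is below $q$ on some $c\notin\{j,k\}$. She reports $q+\delta(e_j-e_c)$.
- A voter outside $A_j\cup B_k$ is above $q$ on some $c\notin\{j,k\}$. She reports $q+\delta(e_c-e_k)$.

By Lemma 4.2 the aggregate is still $q$. Exchanging $j$ and $k$ only permutes these reports. Anonymity and neutrality now give $q_j=q_k$, a contradiction. ∎

The next lemma uses incentive compatibility to lower one coordinate of the aggregate while keeping the others away from zero.

**Lemma 4.4.** *Let $q=\mathcal M(P)$ be interior with pattern $\sigma$, and let $O$ be a set of voters who report $q$. Suppose $B_l\setminus O\subsetneq A_j$ for some $j\ne l$. For $\eta>0$, put*
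$$\Gamma(x)=\sum_{c\ne l}(q_c-x_c)^+,\qquad Y_\eta=\{x\in K_\sigma:\Gamma(x)\le\eta\}.$$
*Then $x\mapsto x_l$ has no local minimum on $Y_\eta$.*

*Proof.* Take $x\in Y_\eta$ and a profile with aggregate $x$ and pattern $\sigma$. Choose $c\ne l$, with $x_c<q_c$ if possible. Let the voters in $O$ switch from $x$ to $\hat p=x+\varepsilon(e_c-e_l)$, and let $x'$ be the new aggregate.

Switching them back one at a time, incentive compatibility gives $d(\hat p,x')\le d(\hat p,x)=2\varepsilon$. For small $\varepsilon$, therefore, $x'$ is close to $x$ and all nonzero entries of $\sigma$ survive. So $x'\in K_\sigma$. If $x'_l>\hat p_l$, then
$$B'_l\subseteq B_l\setminus O\subsetneq A_j\subseteq A'_j,$$
contrary to Lemma 2.1(a). Thus $x'_l\le x_l-\varepsilon$.

Finally, $\Gamma(x')\le\Gamma(\hat p)+\frac12d(\hat p,x')\le\Gamma(\hat p)+\varepsilon$. For small $\varepsilon$, the value $\Gamma(\hat p)$ is either $\Gamma(x)-\varepsilon$ or $0$. Hence $x'\in Y_\eta$. ∎

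*Proof of Theorem 4.1.* Let $m\ge n$. By continuity it suffices to show that $\mathcal M=\mathcal U$ on profiles of interior reports. Their aggregates are interior by Lemma 2.1(a). So it is enough to show that no interior aggregate $q$ has a defect $(j,k)$.

**Part 1.** *It is impossible that $|A_j|\ge|B_k|$, $A_j\ne B_k$ and $q_j<q_k$.*

Let the voters in $O=B_k\setminus A_j$ concede to $q$. This leaves $A_j$ and $B_k$ unchanged, and $B_k\setminus O\subsetneq A_j$. Apply Lemma 4.4 with $l=k$ and $\eta=\min\{q_k-q_j,\frac12\min_cq_c\}$.

The set $\{x\in Y_\eta:x_k-x_j\ge\eta\}$ contains $q$. All coordinates of its points are at least $\eta$, so it is compact. By Lemma 4.4, a minimizer of $x_k$ on it satisfies $x_k-x_j=\eta$. This contradicts Lemma 4.3.

**Part 2.** *It is impossible that $|A_j|>|B_k|$.*

Let $S=A_j\setminus B_k$ and $O=B_k\setminus A_j$. Lemma 2.1(a) gives $|S|>|O|\ge1$. By Lemma 4.2 we may assume, for a small $\varepsilon>0$, that
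$$p_i=\begin{cases}q&i\in O,\\ q+\varepsilon(e_j-e_k)&i\in S,\\ q+\varepsilon(e_j-e_{c_i})&i\in A_j\cap B_k,\\ q+\varepsilon(e_{c_i}-e_k)&i\notin A_j\cup B_k,\end{cases}\tag{4}$$
where $c_i\notin\{j,k\}$. At most $n-3\le m-3$ voters are of the last two kinds. So there is an alternative $l\notin\{j,k\}$ on which everyone reports $q_l$. This is our only use of $m\ge n$.

Let $X$ be $A_j$ with one member of $S$ removed. Let each voter in $X$ shift a small amount $\delta$ from $j$ to $l$, and each voter outside $X\cup O$ shift $\delta$ from $l$ to $k$. By continuity, the new aggregate $q'$ is interior, $A'_j\supseteq A_j$ and $B'_k\subseteq B_k$.

If $q'_l>q_l$, then $B'_l\subseteq X\subsetneq A'_j$. If $q'_l<q_l$, then $B'_k\subseteq B_k\subsetneq X\cup O\subseteq A'_l$. Both contradict Lemma 2.1(a), so $q'_l=q_l$. After the voters in $O$ concede to $q'$, we have
$$A'_l=B'_l\setminus O=X\subsetneq A'_j,\qquad|X|\ge|B'_k|,\qquad X\ne B'_k.$$

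Apply Lemma 4.4 at $q'$ with $\eta=\frac12\min_cq'_c$. A minimizer of $x_l$ on the nonempty compact set $\{x\in Y_\eta:x_l\ge\eta/2\}$ has $x_l=\eta/2<x_k$. This contradicts Part 1 for the pair $(l,k)$.

**Part 3.** *It is impossible that $A_j=B_k$ and $q_j<q_k$.*

Again assume the reports have the form (4), now with $S=O=\emptyset$, and let $\sigma$ be the pattern. Put $\eta=\min\{q_k-q_j,\min_cq_c\}$. Let $x$ minimize $x_k$ on the nonempty compact set
$$Y=\{x\in K_\sigma:\ x_k-x_j\ge\eta,\ \ x_c\ge\eta\text{ for all }c\}.$$
Lemma 4.3 gives $x_k-x_j>\eta$.

Take interior reports with aggregate $x$ and pattern $\sigma$, and add $\delta(e_j-e_k)$ to all of them. For small $\delta>0$, the new aggregate $x'$ lies in $K_\sigma$ and has $x'_k-x'_j>\eta$. No original report was below $x$ on $j$ or above $x$ on $k$. So Lemma 2.1(a) gives $x'_j>x_j$ and $x'_k<x_k$.

Suppose $x'_c<x_c$ for some $c\notin\{j,k\}$. Then $A'_c\supseteq B_c$, and Part 2 gives $|B_c|\ge|A_j|=|B_k|\ge|B'_k|$. By (4), $B_c$ contains the nonempty set $N\setminus A_j$, which is disjoint from $B'_k$. Hence $A'_c\neq B'_k$, and Part 1 yields $x'_c\ge x'_k>\eta$. Thus $x'\in Y$, contradicting the choice of $x$. ∎

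## 5 Dropping Concession Invariance

We now determine what regularity implies by itself.

**Theorem 5.1.** *Every regular mechanism maximizes welfare if and only if $n\le\min\{m,3\}$.*

For $n\le2$, Lemma 2.1(a) gives $|A_j|\le1\le|B_k|$, so every Pareto-optimal division maximizes welfare. For $m<n$, Theorem 3.2 provides a counterexample. We treat the remaining cases, $m\ge n=3$ and $m\ge n\ge4$, in turn.

### 5.1 Three Voters

**Proposition 5.2.** *If $n=3$ and $m\ge3$, every regular mechanism $\mathcal M$ maximizes welfare.*

*Proof.* Otherwise, by Lemma 2.1 and after renaming voters, some aggregate has $A_j=\{1,2\}$ and $B_k=\{3\}$. Fix $j$ and $k$. Call a profile *bad* if voters 1 and 2 are both strictly above its aggregate on $j$ and strictly below it on $k$.

The aggregate $x$ of a bad profile is between $p_3$ and $p_i$ for both $i=1,2$. Indeed, if $x_c>p_{3,c}$, then $B_c\subseteq\{1,2\}\subseteq A_j$, which forces $B_c=\{1,2\}$. If $x_c<p_{3,c}$, then $B_k\subseteq\{3\}\subseteq A_c$, which forces $A_c=\{3\}$.

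We claim that the aggregate $q$ of any bad profile satisfies
$$\mathcal M\bigl(q+q_k(e_j-e_k),\ e_j,\ q\bigr)=q.\tag{5}$$
First replace $p_3$ by $q$, which preserves the aggregate by incentive compatibility. Then move voter 1 along a straight line to her report in (5), and afterwards do the same for voter 2.

Suppose the aggregate is $q$ at some moment before the end. Slightly later the profile is still bad, and its aggregate $x$ is close to $q$ and between $q$ and voter 1's report. While voter 1 moves, the signs of $p_1-q$ stay constant until she arrives. While voter 2 moves, $x-q$ is a nonnegative multiple of $e_j-e_k$. In both phases $x$ is therefore between $q$ and the moving voter's earlier report. Unless $x=q$, she could manipulate at the earlier moment. Together with continuity, this proves (5).

Now suppose $q_c>0$ for some $c\notin\{j,k\}$. In (5), let voter 3 switch to $\hat p=q+\varepsilon(e_k-e_c)$, where $\varepsilon=\min\{q_c,q_k/2\}$. The new aggregate $x$ has $d(\hat p,x)\le2\varepsilon$. So $x_k\ge q_k$ and $x_j<q_j+q_k$, and the profile is bad. For $l\notin\{j,k\}$ we have $p_{2,l}\le\hat p_l\le p_{1,l}$, and betweenness gives $x_l=\hat p_l$.

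Repeating this step finitely often, we reach a bad profile with aggregate $q=\alpha e_j+(1-\alpha)e_k$, where $\alpha<1$. By (5), $\mathcal M(e_j,e_j,q)=q$.

Choose $l\notin\{j,k\}$ and $\alpha'\in(\alpha,1]$, and let $x=\mathcal M(e_j,\ \alpha'e_j+(1-\alpha')e_l,\ q)$. Incentive compatibility for voter 2 with ideal $e_j$ gives $x_j\le\alpha$. Hence $\{1,2\}\subseteq A_j$, and Lemma 2.1(a) forces $x_c=0$ for $c\notin\{j,k\}$. Incentive compatibility for her new ideal then gives $x_j\ge\alpha$, so $x=q$. Letting $\alpha'$ decrease to $\alpha$ yields
$$\mathcal M\bigl(e_j,\ \alpha e_j+(1-\alpha)e_l,\ \alpha e_j+(1-\alpha)e_k\bigr)=q.$$
This profile is symmetric in $k$ and $l$, but $q_k>0=q_l$. ∎

### 5.2 Four or More Voters

Let $m\ge n\ge4$. We modify $\mathcal U$ so that $n-3$ voters, the *witnesses*, can single out an alternative $k$ through their reports. One further voter may then obtain a small amount for $k$, even against the wishes of the remaining two. The witnesses are indifferent to the change, and the voters who lose cannot undo it without losing as much elsewhere.

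Let $\tau=1/(3n-8)$, so that $(n-3)\tau<\frac13<(n-2)\tau$. Fix $h>0$ so small that
$$mh\le\tfrac1{10}\qquad\text{and}\qquad(n-2)(\tau-h)>\tfrac13+2mh.\tag{6}$$
For distinct alternatives $j,k$, put
$$\omega_{jk}(p)=\min\bigl\{h,\ p_j-\tfrac23,\ p_k-\tau,\ \min_cp_c\bigr\},\qquad L_{jk}(x)=\sum_{c\notin\{j,k\}}(x_c-h)^+.$$
For a voter $y$, let $\theta_{yjk}(P)$ be the $(n-3)$-th largest of the numbers $\omega_{jk}(p_i)$ with $i\ne y$. Define the cap
$$\kappa_{yjk}(P,x)=\min\bigl\{p_{y,k},\ \theta_{yjk}(P),\ \tfrac13-L_{jk}(x)\bigr\}\le h.$$
The triple $(y,j,k)$ is *open* at $(P,x)$ if $x_k<\kappa_{yjk}(P,x)$. Note that
$$x_k\le\kappa_{yjk}(P,x)\quad\text{implies}\quad1-x_j\le\tfrac13+mh\le\tfrac{13}{30}.\tag{7}$$

**The mechanism.** Let $u=\mathcal U(P)$, and let $r_c$ be the second smallest report on $c$. For a triple that is open at $(P,u)$, try to free the amount $\Delta=\kappa_{yjk}(P,u)-u_k$ in two steps.

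1. Replace $u_c$ by $\min\{u_c,\max\{r_c,\lambda\}\}$ for all $c\notin\{j,k\}$. Lower $\lambda$ from $1$ until $\Delta$ has been freed or $\lambda=0$.
2. If less than $\Delta$ has been freed, take the rest from $j$, but take at most $(u_j-p_{y,j})^+$.

Give everything freed to $k$. Let $v_{yjk}(P)$ be the resulting change of $u$, with $v_{yjk}(P)=0$ if the triple is not open. Call the triple *active* if $v_{yjk}(P)\ne0$. Set
$$\mathcal W(P)=u+\sum_{y,j,k}v_{yjk}(P).$$
We show below that at most one triple is active, so $\mathcal W(P)$ is a division.

The definition is anonymous and neutral. The amounts freed in the two steps depend continuously on $P$. The vector produced in step 1 is monotone in $\lambda$, so it is determined by the amount freed, and it is continuous in $P$ because $\lambda$ ranges over a compact set. Hence $\mathcal W$ is continuous.

From now on it is easier to count the complements $\bar A_c=N\setminus A_c$ and $\bar B_c=N\setminus B_c$. A pair $(a,c)$ is a defect of $(P,q)$ if $|\bar A_a|<|\bar B_c|$, or if these numbers are equal and $q_a<q_c$.

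If $(y,j,k)$ is open at $(P,u)$, then $y$ and $n-3$ other voters report more than $u_k$ on $k$. So $|\bar A_k(u)|\le2$. Since $u$ has no defect,
$$|\bar B_c(u)|\le2\text{ for all }c,\text{ with equality only if }u_c\le u_k<h.\tag{8}$$

**Lemma 5.3.** *Suppose $(y,j,k)$ is active at $P$. Then no other triple is active, and the following hold at $q=\mathcal W(P)$.*

- (a) *We have $q_k\le\kappa_{yjk}(P,q)$ and $B_k=Z\cup\{y\}$, where $Z$ consists of $n-3$ voters $z\neq y$ with $\omega_{jk}(p_z)\ge q_k>0$.*
- (b) *We have $|\bar A_a|\ge2$ for $a\ne j$. Also $|\bar B_c|\le2$ for all $c$, with equality only if $q_c\le h$.*
- (c) *If $l\notin\{j,k\}$ and $q_l\le h$, then $\omega_{jl}(p_i)\le0$ for all $i$. No other triple is open at $(P,q)$.*
- (d) *Every defect has the form $(a,k)$. Either $a\ne j$, $|\bar A_a|=2$ and $q_a<q_k$, or else $a=j$ and $\bar A_j=\{y\}$.*
- (e) *The division $q$ is Pareto optimal.*

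*Proof.* Put $q=u+v_{yjk}(P)$. Let $Z$ consist of $n-3$ voters $z\neq y$ with $\omega_{jk}(p_z)\ge\theta_{yjk}(P)$.

Step 1 lowers only alternatives with $u_c>r_c$. By (8) these have $u_c<h$, so $L_{jk}(q)=L_{jk}(u)$ and $q_k\le\kappa_{yjk}(P,q)$. By (7), $j$ is the unique largest coordinate of both $u$ and $q$, and (8) gives $|\bar B_j(u)|\le1$.

If step 1 frees anything, then some $|\bar B_c(u)|=2$, and so $|\bar A_a(u)|\ge2$ for all $a$. If step 2 frees anything, then $\bar B_j(u)=\{y\}$, and so $|\bar A_a(u)|\ge2$ for all $a\ne j$. In either case $A_k(u)=Z\cup\{y\}$, and $q_a\ge r_a$ for $a\ne j$. Together with (8), this proves (a) and (b).

For (c), consider the pairs $(i,l)$ with $l\ne j$, $u_l\le h$ and $\omega_{jl}(p_i)>0$. Let $V$ be the set of voters who occur in them. Each pair has $p_{i,l}-u_l>\tau-h$, and each $i\in V$ has $p_{i,j}>\frac23$. By (7) and (8),
$$\sum_{i\in V}\sum_c(p_{i,c}-u_c)^+=\sum_{i\in V}\sum_c(u_c-p_{i,c})^+\le\bigl(u_j-\tfrac23\bigr)^++\sum_{c\ne j}(u_c+h)\le\tfrac13+2mh.$$
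By (6) there are at most $n-3$ such pairs. They are therefore exactly the pairs $(z,k)$ with $z\in Z$. Since $q_l\le h$ implies $u_l\le h$, the first statement of (c) follows.

Now let $(y',j',k')$ be open at $u$ or at $q$. Then $j'=j$ by (7). The count of pairs gives $k'=k$ and $y'\notin Z$. As $y'\in A_k(u)$, we get $y'=y$. This completes (c), and shows that no other triple is active and that $q=\mathcal W(P)$.

For (d) and (e), suppose first that step 2 frees a positive amount. Then $\lambda=0$, so $|\bar B_c|\le1$ for all $c\ne k$. Also $\bar A_j=\{y\}$. By (b) and the maximality of $q_j$, every defect ends in $k$ and has the stated form. Give $y$ weight $2$ and all other voters weight $1$. Then $w(\bar B_c)\le2\le w(\bar A_a)$ for all $a,c$, so $q$ is Pareto optimal by Lemma 2.1(b).

Otherwise $|\bar B_c|\le2\le|\bar A_a|$ for all $a,c$, so $q$ maximizes welfare. It remains to exclude a defect $(a,c)$ with $c\ne k$ and $|\bar A_a|=|\bar B_c|=2$. Here $c\ne j$ and $q_c>r_c$, so $q_c\le\min\{u_c,\lambda\}$ and $|\bar B_c(u)|=2$. If $a$ was lowered, then $q_a\ge\lambda$. If not, then $|\bar A_a(u)|=2$ and $q_a\ge u_a\ge u_c$, because $u$ has no defect. Either way $q_a\ge q_c$. ∎

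We also need to know that the procedure leaves nothing undone. For every $P$ and $q=\mathcal W(P)$,
$$\text{if $(y,j,k)$ is open at $(P,q)$, then $y\notin\bar B_j$ and $|\bar B_c|\le1$ for all $c\notin\{j,k\}$.}\tag{9}$$
Indeed, by Lemma 5.3(c), either no triple is active at $P$ or this one is. In both cases its two steps ran to their limits without freeing $\Delta$.

**Proposition 5.4.** *$\mathcal W$ is incentive compatible.*

*Proof.* Suppose that voter $i$, with ideal division $p$, gains by changing the truthful profile $P$ to $P'$. Let $q$ and $q'$ be the two aggregates, and put
$$X^+=\{a:q_a<\min\{p_a,q'_a\}\},\qquad X^-=\{c:q_c>\max\{p_c,q'_c\}\}.$$
Half her disutility for $x$ equals both the *shortfall* $\sum_a(p_a-x_a)^+$ and the *excess* $\sum_c(x_c-p_c)^+$. In passing from $q$ to $q'$, only terms in $X^+$ can decrease in the shortfall, and only terms in $X^-$ can decrease in the excess. So both sets are nonempty. For $a\in X^+$ and $c\in X^-$,
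$$\bar A_a\subseteq\bar B'_a,\qquad\bar A'_c\cup\{i\}\subseteq\bar B_c.\tag{10}$$
It follows that
$$(a,c)\text{ is a defect of }(P,q)\quad\text{or}\quad(c,a)\text{ is a defect of }(P',q').\tag{11}$$
Otherwise $|\bar A_a|\ge|\bar B_c|\ge|\bar A'_c|\ge|\bar B'_a|\ge|\bar A_a|$. Equality throughout would then give $q_a\ge q_c>q'_c\ge q'_a>q_a$.

**Case 1: some pair in $X^+\times X^-$ is a defect of $(P,q)$.**

Then $P$ has an active triple $(y,j,k)$ with witness set $Z$, and the pair is $(a,k)$. Since $i\in\bar B_k$, the reports of $Z\cup\{y\}$ are unchanged in $P'$. So the first two terms of $\kappa_{yjk}(P',q')$ are at least $q_k>q'_k$, and $|\bar A'_k|\le2$.

By Lemma 5.3(d) and (10), either $a\notin\{j,k\}$ and $|\bar B'_a|\ge2$, or $y\in\bar B'_j$. By (9), the triple is not open at $(P',q')$. Hence $q'_k+L_{jk}(q')\ge\frac13$, and so
$$L_{jk}(q')-L_{jk}(q)\ge q_k-q'_k.\tag{12}$$

Every $l\in X^+\setminus\{j\}$ has $q'_l\le h$. To see this, note that $|\bar B'_l|\ge|\bar A_l|\ge2\ge|\bar A'_k|$. If $q'_l>h$, then $(k,l)$ would be a defect of $(P',q')$ whose second alternative receives more than $h$, contrary to Lemma 5.3(a) and (d).

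Thus every $l\ne j$ with $q'_l>\max\{q_l,h\}$ has $p_l\le q_l$, and its excess term grows by $q'_l-q_l$. If $X^-=\{k\}$, then (12) shows that the excess does not decrease, a contradiction.

So $X^-\setminus\{k\}$ is nonempty. For each $c$ in this set, $(c,a)$ is a defect of $(P',q')$, by (11) and Lemma 5.3(d). Hence $P'$ has an active triple $(y',j',a)$. We have $j'\ne j$, since otherwise Lemma 5.3(c), applied to $P'$ with $l=k$, would contradict $Z\ne\emptyset$.

By (7), $q'_{j'}\ge\frac{17}{30}$ and $q_{j'}\le\frac{13}{30}$. The excess term of $j'$ therefore grows by at least $\frac4{30}$. On the other hand, each $c\in X^-\setminus\{k\}$ differs from $j'$, so $|\bar B_c|\ge|\bar A'_c|=2$ and $q_c\le h$. Since also $q_k\le h$, the terms in $X^-$ fall by at most $mh\le\frac3{30}$ in total. The excess increases, again a contradiction.

**Case 2: no pair in $X^+\times X^-$ is a defect of $(P,q)$.**

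By (11) and Lemma 5.3(d), $P'$ has an active triple $(y,j,k)$ with witness set $Z$, and $X^+=\{k\}$. We have $q_k<q'_k\le h$ and $|\bar A_k|\le|\bar B'_k|=2$. Take any $c\in X^-$, so that $(c,k)$ is a defect of $(P',q')$ while $(k,c)$ is not a defect of $(P,q)$.

- Suppose $c\ne j$. Then $|\bar A'_c|=2$ and $q'_c<q'_k$. Since $|\bar B_c|\le|\bar A_k|\le2$, (10) gives $|\bar B_c|=2$ and $i\in\bar A'_c$, and therefore $q_c\le q_k\le h$. Voter $i$'s misreport has an entry below $q'_k$, so $i\notin Z$.
- Suppose $c=j$. Then $\{y,i\}\subseteq\bar B_j$ by (10). Since $q_k<q_j$, we have $|\bar B_j|<|\bar A_k|\le2$. So $i=y$, and again $i\notin Z$.

In both cases $\theta_{yjk}(P)\ge q'_k>q_k$. Voter $y$'s report on $k$ in $P$ also exceeds $q_k$, whether or not $y=i$. But the conclusion of (9) fails at $(P,q)$, so the triple is not open there. Hence $q_k+L_{jk}(q)\ge\frac13$, and
$$L_{jk}(q)-L_{jk}(q')\ge q'_k-q_k.$$

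By the first bullet, no $l\ne j$ with $q_l>\max\{q'_l,h\}$ lies in $X^-$. Such an $l$ has $p_l\ge q_l$, so its shortfall term grows by $q_l-q'_l$. These increases total at least $q'_k-q_k$, which bounds the decrease on $X^+=\{k\}$. So the shortfall does not decrease, a contradiction. ∎

*Proof of Theorem 5.1.* Only the case $m\ge n\ge4$ remains. The mechanism $\mathcal W$ agrees with $\mathcal U$ when no triple is active, so it is regular by Lemma 5.3 and Proposition 5.4. We give a profile on which it does not maximize welfare.

Choose $s>\tau$ with $(n-3)s<\frac13$, and let
$$u=\bigl(1-(n-3)s\bigr)e_1+s\,(e_3+\dots+e_{n-1}).$$
With $\mathbf 1$ the all-ones vector and $\delta>0$ small, let
$$p_1=p_2=u,\qquad p_n=u+u_1(e_2-e_1),$$
$$p_i=u+s(e_2-e_i)+\delta(\mathbf 1-me_2)\quad\text{for }3\le i\le n-1.$$
At $u$ we have $|\bar B_c|\le1$ and $|\bar A_a|\ge2$ for all $a,c$, so $\mathcal U(P)=u$.

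Voters $3,\dots,n-1$ have $\omega_{12}(p_i)>0$, and $L_{12}(u)<\frac13$. Since $u_2=0$, the triple $(n,1,2)$ is open. Step 1 frees nothing, and step 2 moves a positive amount from alternative 1 to alternative 2. At the resulting aggregate, $|A_1|=n-1>n-2=|B_2|$. By Lemma 2.1(c), it does not maximize welfare. ∎

## 6 Conclusion

Pareto optimality singles out the utilitarian mechanism exactly when there are at least as many alternatives as voters. This holds among moving phantom mechanisms, and more generally among regular mechanisms that are concession invariant. Without a hypothesis of this kind, it fails for every electorate of four or more voters.

Two questions remain open. The mechanism $\mathcal W$ departs from welfare maximization by only one vote, in the sense that $|A_j|\le|B_k|+1$ always holds. Must every regular mechanism satisfy this bound once $m$ is large compared with $n$? And when $m<n$, are there regular, concession-invariant mechanisms besides those described by Theorem 3.1?
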